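\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Op}{\operatorname{Op}}

\usepackage{hyperref}

\title[Local classification of Zoll families]{Local classification of spheres with Zoll families of minimal spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the hypersurfaces of $\R^{n+1}$, $n\geq 2$, that are close to the unit sphere and carry a Zoll family of minimal hypersurfaces. For $n\geq 4$ we assume that the area of the members is not much larger than that of an equator. An $O(n+1)$-equivariant change of coordinates in $C^\infty(\Sp^n)$ turns the set of these hypersurfaces into an open subset of the space spanned by the constants and the odd functions. This upgrades an existence theorem of Ambrozio and Guajardo to a bijective parametrization, and determines all isometries between such hypersurfaces.

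The same method foliates a punctured neighborhood of any point of any Riemannian $(n+1)$-manifold by spheres with Zoll families, and classifies the nearly round metrics with Zoll families on $\Sp^n$ and $\RP^n$, under the same area assumption. We also construct non-round real-analytic spheres of revolution with Zoll families in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric is called \emph{Zoll} when its geodesics are simple closed curves of one common length. Zoll \cite{Zoll} discovered non-round examples among the surfaces of revolution in $\R^3$. Funk \cite{Funk} found that the velocity of a conformal deformation of the round two-sphere through Zoll metrics of fixed period is an odd function, and Guillemin \cite{Gui} proved that every odd function occurs. LeBrun and Mason \cite{LM} later described the Zoll metrics near the round one by holomorphic disks, a tool that is particular to dimension two.

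Ambrozio, Marques and Neves \cite{AMN} moved the subject to minimal hypersurface theory. A \emph{Zoll family} in a closed Riemannian manifold is a family of closed connected embedded minimal hypersurfaces, smoothly parametrized by a closed connected manifold, such that
\begin{itemize}
\item[$a)$] each tangent hyperplane is tangent to exactly one member; and
\item[$b)$] this member depends smoothly on the hyperplane.
\end{itemize}
The members share the same area, which we call the area of the family. The model is the family of equators of the unit sphere $(\Sp^n,can)$, whose area we denote by $\omega$. The analogue of Guillemin's theorem in all dimensions is Theorem A of \cite{AMN}.

Ambrozio and Guajardo \cite{AG} produced examples among the hypersurfaces
\[
M_\psi=\{e^{\psi(x)}x\,|\,x\in\Sp^n\}\subset\R^{n+1},\qquad \psi\in C^\infty(\Sp^n).
\]
Their main theorem assigns to each $f\in C^\infty_{odd}(\Sp^n)$ a path $\psi_t=tf+o(t)$ such that every $M_{\psi_t}$ has a Zoll family. Like \cite{AMN}, it rests on a smooth map from a neighborhood of zero in $C^\infty_{odd}(\Sp^n)$ to the set of solutions, with the expected derivative at the origin. In Fr\'echet spaces such a map need not be locally injective or surjective. So these results do not say whether all nearby examples have been found, or whether they form a manifold.

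\medskip

Our purpose is to describe all nearby examples. Fix $\varepsilon_n>0$ so that the equators with multiplicity one are the only non-zero stationary integral $(n-1)$-varifolds in $(\Sp^n,can)$ of mass at most $(1+\varepsilon_n)\omega$. Such a constant exists by Allard's theorem \cite{All}, applied at the vertex of the cone over the varifold. We call a hypersurface, or a Zoll family, \emph{small} if its area is less than $(1+\varepsilon_n)\omega$. The families constructed in \cite{AMN} and \cite{AG} near the round sphere are small. Neighborhoods are always taken in the $C^\infty$ topology.

\begin{thm}\label{thmA}
Let $n\geq 2$. There are $O(n+1)$-invariant open neighborhoods $\mathcal U$, $\mathcal V$ of $0$ in $C^\infty(\Sp^n)$ and an equivariant smooth tame diffeomorphism $\Psi:\mathcal U\to\mathcal V$, with $\Psi(0)=0$ and $D\Psi(0)=Id$, such that for every $\psi\in\mathcal U$,
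\[
M_\psi\text{ has a small Zoll family}\iff\Psi(\psi)\in\R\oplus C^\infty_{odd}(\Sp^n).
\]
The small Zoll family is unique, and its area is $\omega$ exactly when $\Psi(\psi)$ is odd. If $n\leq3$, every Zoll family of $M_\psi$ is small.
\end{thm}

Thus the hypersurfaces in question form a smooth tame submanifold, parametrized without repetition by one real number and one odd function. Taking $\psi_t=\Psi^{-1}(tf)$ recovers Theorem 1.1 of \cite{AG}. The coordinates are geometric. Up to a fixed affine isomorphism, they are the area of the family and the mean height of each member above its equator. These data therefore determine the hypersurface, and can be prescribed freely near their round values.

The parametrization also describes the moduli space. Let $C^\infty_{odd,0}(\Sp^n)$ be the space of odd functions that are $L^2$-orthogonal to the linear ones, and write $M(f)=M_{\Psi^{-1}(f)}$.

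\begin{thm}\label{thmB}
There is an invariant neighborhood $\mathcal O$ of $0$ in $C^\infty_{odd,0}(\Sp^n)$ with the following properties.
\begin{itemize}
\item[$i)$] If $\psi$ is sufficiently close to $0$ and $M_\psi$ has a small Zoll family, then a dilation and a translation take $M_\psi$ to some $M(f)$, $f\in\mathcal O$.
\item[$ii)$] For $f,f'\in\mathcal O$, the intrinsic isometries $M(f)\to M(f')$ are the restrictions of the maps $A\in O(n+1)$ with $f'\circ A=f$.
\item[$iii)$] A proper closed subgroup $H$ of $O(n+1)$ is the isometry group of some $M(f)$, $f\in\mathcal O$, if and only if $-Id\notin H$ and $H$ contains every orthogonal map that preserves each $H$-orbit in $\Sp^n$.
\end{itemize}
\end{thm}

In Theorem 1.2 of \cite{AG}, the isometry group is computed along each path, for times smaller than a bound depending on $f$. Item $ii)$ holds on a whole neighborhood, and it also compares different hypersurfaces. Finite groups not containing $-Id$ were realized in \cite{AG} for $n=2$, and by Lange \cite{Lan} for all $n$. Item $iii)$ gives the complete list, including the groups of positive dimension.

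Theorem \ref{thmA} is stable under perturbations of the ambient geometry (see Theorem \ref{thmchart}). We record two consequences.

\begin{thm}\label{thmC}
Every point of a Riemannian manifold of dimension $n+1\geq3$ has a punctured neighborhood foliated by embedded $n$-spheres whose induced metrics have Zoll families of minimal spheres.
\end{thm}

\begin{thm}\label{thmD}
Let $n\geq2$.
\begin{itemize}
\item[$i)$] Near $can$, the metrics on $\Sp^n$ with a small Zoll family form a smooth tame submanifold of the space of all metrics.
\item[$ii)$] There is a neighborhood $\mathcal N$ of $0$ in $C^\infty(\RP^n)$ such that, for each metric $\gamma$ on $\RP^n$ sufficiently close to $can$, there is exactly one $\psi\in\mathcal N$ for which $e^{2\psi}\gamma$ has a Zoll family of area $\omega/2$.
\end{itemize}
\end{thm}

This completes, to a local classification, the deformation results in Theorem E of \cite{AMN} and Theorem 1.5 of \cite{AG}. For $\gamma=can$, item $ii)$ is known: see Green \cite{Gre} for $n=2$, Theorem B of \cite{AMN} for $n=3$, and Junior and Miranda \cite{JM} for $n\geq4$.

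Our last result concerns regularity. Ambrozio \cite{Amb} points out that it is not known whether the spheres of revolution constructed in \cite{AG} for $n\geq3$ are analytic. We do not decide this for those particular spheres, but we show that analytic ones exist.

\begin{thm}\label{thmE}
Let $n\geq2$ and let $f$ be an odd polynomial in the coordinate $x_{n+1}$. There is a smooth path of real-analytic $O(n)$-invariant functions $\psi_t=tf+o(t)$ such that every $M_{\psi_t}$ has a Zoll family of minimal spheres.
\end{thm}

All these results are local, and we do not know whether the manifold structure persists far from the round sphere. We also do not know whether a nearly round sphere of dimension $n\geq4$ can have a Zoll family that is not small. An area hypothesis appears in \cite{JM} as well.

\medskip

Let us describe the proof of Theorem \ref{thmA}. A Lyapunov--Schmidt reduction, as in White \cite{Whi}, gives an almost minimal sphere near each equator. The Zoll condition says that the area of these spheres, an even function on $\Sp^n$, is constant. Its linearization is a generalized Funk transform, for which \cite{AMN} and \cite{AG} construct a right inverse from the composition with the adjoint. The new step is to adjoin the mean height of the spheres, which is an odd function. Its linearization is a Funk transform of the normal derivative. We prove that the two transforms together are bijective, so that the Nash--Moser inverse function theorem applies. Equivariance then follows from uniqueness.

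\subsection{Plan of the paper}
Section \ref{secprelim} fixes notation and proves three analytic lemmas. Section \ref{secconstruction} constructs $\Psi$ and proves Theorem \ref{thmA}. Section \ref{secsymmetry} proves Theorems \ref{thmB}, \ref{thmC} and \ref{thmD}. Section \ref{secanalytic} proves Theorem \ref{thmE}, using a computation carried out in the Appendix.

\section{Preliminaries and notation}\label{secprelim}

Put $\kappa=(n-1)/2$. We write $\pi_+$ and $\pi_-$ for the projections onto even and odd functions on $\Sp^n$, and $\|\cdot\|_s$ for the norm of the Sobolev space $H^s=H^s(\Sp^n)$. The rotation fields $x_i\partial_j-x_j\partial_i$, $i<j$, are denoted by $X_\alpha$. They are divergence-free, and $e=\sum_\alpha\inner{e}{X_\alpha}X_\alpha$ for each tangent vector $e$.

Let $\Sigma_v=\Sp^n\cap v^\perp$ and $T_1\Sp^n=\{(x,v)\in\Sp^n\times\Sp^n\,|\,x\in\Sigma_v\}$. Each $v$ determines coordinates
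\[
y=\cos t\,x+\sin t\,v,\qquad x\in\Sigma_v,\quad|t|<\pi/2,
\]
in which $dy=\cos^{n-1}t\,dt\,dx$. The graph of a function $u\in C^\infty(\Sigma_v)$ near zero is parametrized by $F_v^u(x)=\cos u(x)\,x+\sin u(x)\,v$.

Following \cite{AMN}, consider $\Phi\in C^\infty(T_1\Sp^n)$ near zero with $\Phi(x,-v)=-\Phi(x,v)$. The graph of $\Phi_v=\Phi(\cdot,v)$ is denoted by $\Sigma_v(\Phi)=\Sigma_{-v}(\Phi)$, and its parametrization by $F_v$. The map that sends $(x,v)$ to the point $F_v(x)$ together with the unit normal of $\Sigma_v(\Phi)$ there is $C^1$-close to the identity of $T_1\Sp^n$, so it is a diffeomorphism. Hence $\{\Sigma_v(\Phi)\}_{[v]\in\RP^n}$ satisfies conditions $a)$ and $b)$.

Fix an even cutoff $0\leq\chi\leq1$, equal to $1$ on $[-\pi/8,\pi/8]$ and supported in $[-\pi/4,\pi/4]$. Set
\begin{equation}\label{eqvarphi}
\varphi(y,v)=\sin\big(t-\chi(t)\Phi(x,v)\big).
\end{equation}
This extends smoothly to $\Sp^n\times\Sp^n$, is odd in $v$, and equals $\inner yv$ when $\Phi=0$. The zero set of $\varphi(\cdot,v)$ is $\Sigma_v(\Phi)$, and $\partial_t\varphi=1$ there.

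\medskip

We use Hamilton's category of smooth tame maps \cite{Ham}. It contains nonlinear differential operators and the composition of maps between compact manifolds (Part II, Section 2). The Nash--Moser theorem (Part III, Theorem 1.1.1) states the following. \emph{If a smooth tame map between tame Fr\'echet spaces has bijective derivative at all points of an open set, and the inverses form a smooth tame family, then near each of these points the map has a smooth tame inverse.}

Suppose that a compact Lie group acts on a Banach space $E$, strongly continuously and by linear isometries. The space $E^\infty$ of smooth vectors is graded by $|u|_j=\sum_{|I|\leq j}\|X^Iu\|$, where $X^I$ runs over the words in a basis of the Lie algebra. For $SO(n+1)$ acting on Sobolev spaces over the homogeneous manifolds $\Sp^n$ and $T_1\Sp^n$, the smooth vectors are the smooth functions, and this grading is tamely equivalent to the usual one.

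\begin{lem}\label{lemtame}
Let $E$, $E'$ be two such representations, and let $S:B\to E'$ be an equivariant analytic map on an invariant open set $B\subset E$. Then $S:B\cap E^\infty\to E'^\infty$ is smooth tame.

In particular, let $k\mapsto N(k)$ be a bounded, linear, equivariant family of operators between such representations. Then $(k,h)\mapsto N(k)^{-1}h$ is smooth tame on smooth vectors, wherever $N(k)$ is invertible.
\end{lem}

\begin{proof}
By analyticity, each point of $B$ has a neighborhood on which every derivative of $S$ is bounded. Differentiating the equivariance identity expresses $X^IS(u)$ as a sum of terms
\[
D^jS(u)(X^{I_1}u,\dots,X^{I_j}u),\qquad|I_1|+\dots+|I_j|=|I|.
\]
This gives continuity. Landau's inequality $\|Xu\|^2\leq4\|u\|\|X^2u\|$ implies $|u|_j^2\leq C|u|_{j-1}|u|_{j+1}$, and hence $|u|_j\leq C|u|_0^{1-j/l}|u|_l^{j/l}$ for $j\leq l$. Therefore $|S(u)|_l\leq C_l(1+|u|_l)$ locally. The derivatives of $S$ are again equivariant analytic maps, so they are tame too.
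\end{proof}

If $0$ is a regular value of $\xi:\Sp^n\to\R^d$, then $\delta(\xi)\,dy$ denotes the Riemannian measure of $\xi^{-1}(0)$ divided by $|d\xi^1\wedge\dots\wedge d\xi^d|$.

\begin{lem}\label{lemdelta}
Let $W$ be a compact manifold, possibly with boundary. Let $\xi_0:W\times\Sp^n\to\R^d$ be smooth, with $d_y\xi_0$ surjective at each zero. For $\xi$ near $\xi_0$ and $\mu\in C^\infty(W\times\Sp^n)$, the formula
\[
I(\xi,\mu)(w)=\int_{\Sp^n}\delta(\xi(w,y))\mu(w,y)\,dy
\]
defines a smooth tame map with values in $C^\infty(W)$.
\end{lem}

\begin{proof}
Invert the Gram matrix of the gradients $\nabla_y\xi^i$ and use a fixed cutoff. This gives vector fields $Y_i$ in the variable $y$, which are first order differential expressions in $\xi$, with $Y_i\xi^j=\delta_i^j$ near the zero set. Let a dot denote differentiation along a vector field of $W$, or along a path of pairs $(\xi,\mu)$. The chain rule and the divergence theorem give
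\begin{equation}\label{eqdot}
\dot I=I\Big(\xi,\ \dot\mu-\operatorname{div}_y\big(\mu\textstyle\sum_i\dot\xi^iY_i\big)\Big).
\end{equation}
Clearly $|I(\xi,\mu)|\leq C\|\mu\|_{C^0}$. Iterating \eqref{eqdot} on $W$ and interpolating, we get
\[
\|I(\xi,\mu)\|_{C^j}\leq C_j\big(\|\mu\|_{C^j}+\|\mu\|_{C^0}\|\xi\|_{C^{j+1}}\big).
\]
Integrating \eqref{eqdot} along segments gives continuity. The same formula writes all derivatives of $I$ as compositions of $I$ with differential operators.
\end{proof}

For $k\in C^\infty(T_1\Sp^n\times[0,\pi])$, define
\[
\Op(k)u(v)=\int_0^\pi\!\!\int_{\Sigma_v}k(\theta,v,\rho)\,u(\cos\rho\,v+\sin\rho\,\theta)\sin^{n-2}\rho\,d\theta\,d\rho.
\]
The map $k\mapsto\Op(k)$ is equivariant under rotations. Operators of this kind were studied in Section 6 of \cite{AMN}. We need only the following bound.

\begin{lem}\label{lemOp}
For each $s\in\R$ there are $m$ and $C$ such that
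\[
\|\Op(k)u\|_{s+n-1}\leq C\|k\|_{C^m}\|u\|_s.
\]
\end{lem}

\begin{proof}
The integral kernel is $k/\sin\rho$, which is smooth for $0<\rho<\pi$. The antipodal map exchanges the two ends of $[0,\pi]$. By a partition of unity we may thus assume that $k$ is supported near $\rho=0$, in one chart.

Let $z$ be the coordinate difference of the two points. Both $\theta$ and $\rho/|z|$ are smooth functions of $(v,|z|,z/|z|)$. So the kernel satisfies
\[
|\partial_v^\alpha\partial_z^\beta K(v,z)|\leq C\|k\|_{C^{|\alpha|+|\beta|}}|z|^{-1-|\beta|}.
\]
Cut $K$ into pieces $K_j$ supported where $|z|$ is comparable to $2^{-j}$. For every $N$, their Fourier transforms in $z$ obey
\[
|\partial_v^\alpha\partial_\zeta^\gamma\widehat K_j(v,\zeta)|\leq C\|k\|_{C^{|\alpha|+N}}\,2^{-j(n-1+|\gamma|)}(1+2^{-j}|\zeta|)^{-N}.
\]
Since $n-1>0$, the sum over $j$ is a symbol in $S^{1-n}_{1,0}$, and each of its seminorms is bounded by some $\|k\|_{C^m}$. The claim is now the Sobolev continuity of pseudo-differential operators.
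\end{proof}

\section{Construction}\label{secconstruction}

We work in a setting that also covers Theorems \ref{thmC} and \ref{thmD}. On the cylinder $\Sp^n\times[-1,1]$, with last coordinate $s$, let
\[
G_0=e^{2s}(can+\beta\,ds^2),\qquad\beta\in\{0,1\}\text{ fixed}.
\]
Take a symmetric two-tensor $G$ near $G_0$ and a function $\psi$ near $0$. Let $g_{G,\psi}$ be the pull-back of $G$ by $x\mapsto(x,\psi(x))$. It is a metric near $can$. For $\beta=1$, $g_{G_0,\psi}$ is the metric of $M_\psi$. For $\beta=0$ and $G=e^{2s}\gamma$, it is $e^{2\psi}\gamma$. We call $(G_0,0)$ the \emph{base point}. All statements in this section refer to a sufficiently small invariant neighborhood of it.

\subsection{The area and the height}

For $u,h\in C^\infty(\Sigma_v)$ near zero, let $\mathcal A_v(u,h)$ be the $G$-area of the map $(F_v^u,h)$. Its first variation has the form
\[
\int_{\Sigma_v}(E\dot u+Q\dot h)\,dx,
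\]
where $E$ and $Q$ are second order differential expressions in $(u,h)$. When $G=G_0$, the area density is $e^{(n-1)h}\det(\cos^2u\;can+du^2+\beta\,dh^2)^{1/2}$. Up to cubic terms, this equals
\begin{equation}\label{eqTaylor}
1+(n-1)h+\tfrac12\big(|du|^2-(n-1)u^2\big)+\tfrac12\big((n-1)^2h^2+\beta|dh|^2\big).
\end{equation}

The $g_{G,\psi}$-area of the graph of $u$ is $\mathcal A_v(u,\psi\circ F_v^u)$. Its Euler--Lagrange expression is
\begin{equation}\label{eqH}
\mathcal H_v(u)=E+Q\cdot(\partial_t\psi)\circ F^u_v,
\end{equation}
with $E$ and $Q$ evaluated at $(u,\psi\circ F^u_v)$. The graph is minimal if and only if $\mathcal H_v(u)=0$. Note that $\mathcal H_{-v}(-u)=-\mathcal H_v(u)$. The functions $\mathcal H_v(\Phi_v)$ assemble into a function $\mathcal H$ on $T_1\Sp^n$, odd in $v$. It is smooth tame in $(G,\psi,\Phi)$, being built from compositions and differential operators.

Let $\Pi$ act on functions on $T_1\Sp^n$ as the $L^2$-projection, on each $\Sigma_v$, onto the orthogonal complement of the linear functions. Set $L=\Pi\circ D_u\mathcal H$, acting on $\Pi C^\infty(T_1\Sp^n)$. It preserves parity in $v$. It is also symmetric on each $\Sigma_v$, because it is a Hessian.

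\begin{lem}\label{lemLS}
The operator $L$ has a smooth tame family of inverses. The equations $\Pi\Phi=\Phi$, $\Pi\mathcal H=0$ have a unique solution $\Phi=\Phi(G,\psi)$ that is near zero and odd in $v$. This solution is smooth tame and equivariant, and $\Phi(G_0,0)=0$.
\end{lem}

\begin{proof}
At $(G_0,0,0)$ we have $\mathcal H=0$ and $L=-\Delta_{\Sigma_v}-(n-1)$, by \eqref{eqTaylor}. This operator is an isomorphism from $\{\phi\in\Pi L^2(T_1\Sp^n)\,|\,\Delta_{\Sigma_v}\phi\in L^2\}$ to $\Pi L^2(T_1\Sp^n)$. Between these spaces, $L$ depends linearly and equivariantly on the coefficients of $D_u\mathcal H$, and boundedly with respect to their $C^0$ norm. Lemma \ref{lemtame} gives the first claim.

Now apply the Nash--Moser theorem to $(G,\psi,\Phi)\mapsto(G,\psi,\Pi\mathcal H)$, with $\Phi=\Pi\Phi$ odd in $v$. Its derivative is triangular, with diagonal $(Id,Id,L)$. Equivariance follows from local uniqueness, since invariant neighborhoods form a basis.
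\end{proof}

With this $\Phi$, define the \emph{area} and the \emph{height} by
\[
a(v)=\operatorname{area}\big(\Sigma_v(\Phi),g_{G,\psi}\big),\qquad b(v)=\int_{\Sigma_v}\Phi_v\,dx.
\]
The function $a$ is even and $b$ is odd. Both depend on $(G,\psi)$ in a smooth tame and equivariant way.

The next proposition is essentially known. Item $i)$ goes back to White \cite{Whi}; see also Proposition 3.8 of \cite{AMN}. The use of the theorems of Allard and G\'alvez--Mira to locate a Zoll family appears in Section 2 of \cite{JM}. We include a proof in our setting.

\begin{prop}\label{propcriterion}
The following hold in $(\Sp^n,g_{G,\psi})$.
\begin{itemize}
\item[$i)$] $\Sigma_v(\Phi)$ is minimal if and only if $da_v=0$.
\item[$ii)$] Every small closed embedded minimal hypersurface is some $\Sigma_v(\Phi)$.
\item[$iii)$] If every tangent hyperplane is tangent to such a hypersurface, then $a$ is constant. If $a$ is constant, then $\{\Sigma_v(\Phi)\}$ is the unique small Zoll family.
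\item[$iv)$] If $n\leq3$, every Zoll family is small.
\end{itemize}
\end{prop}

\begin{proof}
$i)$ By construction, $\mathcal H_v(\Phi_v)=\inner{\lambda}{\cdot}$ for some $\lambda\perp v$. Move $v$ with velocity $e$, and write the resulting hypersurfaces as graphs over the fixed equator $\Sigma_v$. By \eqref{eqvarphi}, the velocity of the graph function is $-d_v\varphi(e)$. This differs from $-\inner xe$ by at most $C\|\Phi\|_{C^1}|e|$. Taking $e=\lambda$ in the identity
\[
da_v(e)=-\int_{\Sigma_v}\inner\lambda x\,d_v\varphi(e)\,dx
\]
shows that $da_v=0$ forces $\lambda=0$. The converse is immediate from the same identity.

$ii)$ Suppose not. Then there are counterexamples $\Sigma_j$ for pairs $(G_j,\psi_j)$ tending to the base point. A subsequence converges to a stationary integral varifold of $(\Sp^n,can)$, which is non-zero by the monotonicity formula. By the choice of $\varepsilon_n$, the limit is an equator $\Sigma_{v_0}$ with multiplicity one. Allard's theorem and elliptic regularity show that $\Sigma_j$ converges to it smoothly, as a graph.

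For $v$ near $v_0$, let $u_{j,v}$ be the graph function of $\Sigma_j$ over $\Sigma_v$. The vector fields $v\mapsto\int_{\Sigma_v}u_{j,v}(x)\,x\,dx$ converge in $C^1$ to the corresponding field of $\Sigma_{v_0}$. The latter vanishes at $v_0$, with derivative $(\omega/n)Id$. So there are $v_j\to v_0$ such that $u_j=u_{j,v_j}$ is orthogonal to the linear functions.

Both $u_j$ and $\Phi(G_j,\psi_j)_{v_j}$ solve $\Pi\mathcal H_{v_j}=0$ and tend smoothly to zero. Their difference $d_j=\Pi d_j$ therefore solves $\Pi L_jd_j=0$, where $L_j$ is a linear operator whose coefficients approach those of $-\Delta-(n-1)$. Hence $\|d_j\|_{H^2}\leq o(1)\|d_j\|_{H^2}$. So $d_j=0$ for large $j$, a contradiction.

$iii)$ Given $v$, choose a hyperplane tangent to $\Sigma_v(\Phi)$. By $ii)$ and condition $a)$, a small closed embedded minimal hypersurface tangent to it must be $\Sigma_v(\Phi)$. Together with $i)$, this gives the first assertion and the uniqueness. Existence follows from $i)$, since $a$ is close to $\omega$.

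$iv)$ A critical point of $a$ gives a small minimal sphere, and it suffices to show that this sphere belongs to the given family. For $n=2$ this is the uniqueness of geodesics. For $n=3$ it is the theorem of G\'alvez and Mira \cite[Theorem 2.4]{GM}: in a Riemannian three-sphere with a Zoll family, every minimal two-sphere is a member.
\end{proof}

\begin{lem}\label{lemderivative}
There are $q_0,q_1,q_2\in C^\infty(T_1\Sp^n)$, smooth tame in $(G,\psi)$ and equal to $n-1$, $1$, $0$ at the base point, such that
\begin{align}
(D_\psi a\cdot f)(v)&=\int_{\Sigma_v}q_0\,f\circ F_v\,dx,\label{eqDa}\\
(D_\psi b\cdot f)(v)&=\int_{\Sigma_v}\big(q_1\,(\partial_tf)\circ F_v+q_2\,f\circ F_v\big)\,dx.\label{eqDb}
\end{align}
\end{lem}

\begin{proof}
Let $\dot\Phi=D_\psi\Phi\cdot f$. The variation of $a(v)$ is $\int_{\Sigma_v}(Q\,f\circ F_v+\mathcal H\dot\Phi)$. The second term integrates to zero, because $\Pi\mathcal H=0$ and $\Pi\dot\Phi=\dot\Phi$. So $q_0=Q$.

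Differentiating $\Pi\mathcal H=0$ and using \eqref{eqH}, we find
\[
L\dot\Phi=-\Pi\big(Q\,(\partial_tf)\circ F_v+\mathcal P(f\circ F_v)\big).
\]
Here $\mathcal P=D_hE+((\partial_t\psi)\circ F_v)D_hQ$ is a differential operator along $\Sigma_v$. It vanishes at the base point, since \eqref{eqTaylor} has no mixed quadratic term. Put $\eta=L^{-1}1$. By the symmetry of $L$,
\[
\int_{\Sigma_v}\dot\Phi=\int_{\Sigma_v}\eta\,L\dot\Phi
=-\int_{\Sigma_v}\big(\eta Q\,(\partial_tf)\circ F_v+(\mathcal P^*\eta)\,f\circ F_v\big).
\]
Take $q_1=-\eta Q$ and $q_2=-\mathcal P^*\eta$. At the base point, $Q=n-1$ and $\eta=-1/(n-1)$.
\end{proof}

\subsection{A pair of Funk transforms}

In this subsection $(\Phi,q_0,q_1,q_2)$ are arbitrary data near $(0,n-1,1,0)$, with $\Phi$ odd in $v$. Let $Tf$ be the sum of the even part of the right-hand side of \eqref{eqDa} and the odd part of the right-hand side of \eqref{eqDb}.

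\begin{prop}\label{propT}
The operator $T:C^\infty(\Sp^n)\to C^\infty(\Sp^n)$ is bijective, and its inverses form a smooth tame family.
\end{prop}

Varying $\Phi$ moves the domains of integration and costs a derivative of $f$, so we cannot simply use a Neumann series for $T$. We use instead that products of such transforms with their adjoints are continuous in operator norm.

We begin with the operator $T_0$ of the data $(0,n-1,1,0)$. Let $Y$ be a spherical harmonic of degree $j$. By the Funk--Hecke formula, its mean over $\{\inner yv=\tau\}$ is $C_j(\tau)Y(v)$, where $C_j$ is the Gegenbauer polynomial of $\Sp^n$ with $C_j(1)=1$. So $T_0Y=(n-1)\omega C_j(0)Y$ for even $j$, and $T_0Y=\omega C_j'(0)Y$ for odd $j$. We have
\[
C_{2i}(0)=(-1)^i\frac{1\cdot3\cdots(2i-1)}{n(n+2)\cdots(n+2i-2)},\qquad C'_{2i+1}(0)=(2i+1)C_{2i}(0),
\]
and $|C_{2i}(0)|$ is comparable to $(1+i)^{-\kappa}$. Therefore $T_0$ is a tame isomorphism of $C^\infty(\Sp^n)$, and it extends to an isomorphism
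\begin{equation}\label{eqT0}
T_0:L^2\longrightarrow\mathcal Y:=H^\kappa_{even}\oplus H^{\kappa-1}_{odd}.
\end{equation}
Likewise, for the Funk transform $\mathcal Ff(v)=\int_{\Sigma_v}f$, the norms $\|\mathcal Ff\|_{s+\kappa}$ and $\|\pi_+f\|_s$ are comparable.

For a weight $\mu\in C^\infty(\Sp^n\times\Sp^n)$, consider the mutually adjoint transforms
\[
R_\mu f(v)=\int\delta(\varphi(y,v))\mu(y,v)f(y)\,dy,\qquad
R^*_\mu u(y)=\int\delta(\varphi(y,v))\mu(y,v)u(v)\,dv.
\]
By Lemma \ref{lemdelta}, they are smooth tame in all their arguments. For $\Phi=0$ we have $R_1=R_1^*=\mathcal F$.

\begin{lem}\label{lemcalculus}
In the following identities, the weights and kernels on the right are smooth tame functions of $\Phi$ and of the weights on the left.
\begin{itemize}
\item[$i)$] $R_\mu X_\alpha=\sum_\gamma X_\gamma R_{\mu_\gamma}+R_{\mu'}$.
\item[$ii)$] $R_\mu R_\nu^*=\Op(k)$.
\item[$iii)$] $\zeta'R_1^*R_1\zeta=\Op(k)$, for fixed $\zeta,\zeta'\in C^\infty(\Sp^n)$ such that $d(y,y')\leq3\pi/4$ whenever $y\in\operatorname{supp}\zeta$ and $y'\in\operatorname{supp}\zeta'$.
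\end{itemize}
\end{lem}

\begin{proof}
$i)$ We indicate by a superscript the variable on which a field acts. Integration by parts gives
\[
R_\mu X_\alpha f=-R_{X^y_\alpha\mu}f-\int\delta'(\varphi)\,\mu\,(X_\alpha^y\varphi)f\,dy.
\]
Let $c_\gamma$ be $X^v_\gamma\varphi/|\nabla_v\varphi|^2$ times a fixed cutoff, which is supported in $\{|\inner yv|<1/2\}$ and equals $1$ near $\{\inner yv=0\}$. Then $\delta'(\varphi)=\sum_\gamma c_\gamma X_\gamma^v(\delta(\varphi))$. The identity follows, with $\mu_\gamma=-c_\gamma\mu X_\alpha^y\varphi$ and $\mu'=-X^y_\alpha\mu-\sum_\gamma X_\gamma^v\mu_\gamma$.

$ii)$ Write $v'=\cos\rho\,v+\sin\rho\,\theta$ with $\theta\in\Sigma_v$. Define $\varphi^\sharp$ by
\[
\varphi(y,v')=\cos\rho\;\varphi(y,v)+\sin\rho\;\varphi^\sharp(y,\theta,v,\rho).
\]
The function $\varphi(y,v')-\cos\rho\,\varphi(y,v)$ vanishes at $\rho=0$. It also vanishes at $\rho=\pi$, because $\varphi$ is odd in $v$. So $\varphi^\sharp$ is smooth for $\rho\in[0,\pi]$, and it is a tame linear function of $\varphi$.

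For $\Phi=0$ we have $\varphi^\sharp=\inner y\theta$. Hence, at the common zeros of $\varphi(y,v)$ and $\varphi^\sharp$, their $y$-differentials are independent and $d_\theta\varphi^\sharp\neq0$. For $y\in\Sigma_v(\Phi)$,
\[
\delta(\varphi(y,v'))\,dv'=\delta(\varphi^\sharp)\sin^{n-2}\rho\,d\theta\,d\rho,
\]
and neither measure charges $\{\rho=0,\pi\}$. Fubini's theorem gives the identity, with
\[
k(\theta,v,\rho)=\int\delta\big(\varphi(y,v),\varphi^\sharp\big)\,\mu(y,v)\,\nu(y,v')\,dy.
\]
This kernel is smooth tame by Lemma \ref{lemdelta}.

$iii)$ Repeat the proof of $ii)$ with $y$ and $v$ exchanged, for $\rho\in[0,7\pi/8]$. Oddness was needed only at $\rho=\pi$. The resulting kernel vanishes for $\rho>3\pi/4$, so it extends by zero to $[0,\pi]$.
\end{proof}

By $ii)$ and Lemma \ref{lemOp}, $\|R_\mu^*u\|_0^2=\inner{R_\mu R_\mu^*u}{u}\leq C\|u\|^2_{-\kappa}$. By duality, $R_\mu:L^2\to H^\kappa$ is bounded. The adjoint of $i)$ moves a derivative from the left of $R^*_\mu$ to its right. Applying it up to $n-1=2\kappa$ times, we obtain
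\begin{equation}\label{eqRstar}
\|R_1^*u\|_{n-1}\leq C\|u\|_{\kappa}.
\end{equation}
Only finitely many weights occur in this argument, each continuous in $\Phi$. So $C$ is uniform for $\Phi$ near zero.

\begin{proof}[Proof of Proposition \ref{propT}]
For $q\in C^\infty(T_1\Sp^n)$ we have $\int_{\Sigma_v}q\,f\circ F_v=R_\mu f(v)$, where $\mu=\chi(t)q(x,v)\cos^{1-n}t$. Also $\partial_tf=\sum_\alpha\inner{\partial_t}{X_\alpha}X_\alpha f$. By Lemma \ref{lemcalculus} $i)$, we can therefore write
\begin{equation}\label{eqTsum}
T=\sum_iB_iR_{\mu_i}.
\end{equation}
Here the weights $\mu_i$ are smooth tame in the data, and $B_i$ runs over the fixed operators $\pi_+$, $\pi_-$ and $\pi_-X_\gamma$. Each $B_i$ is bounded from $H^\kappa$ to $\mathcal Y$.

\medskip
\noindent\emph{Surjectivity.} By Lemma \ref{lemcalculus} $ii)$,
\[
TT^*=\sum_{i,j}B_i\Op(k_{ij})B_j^*=:N(k),
\]
where $k=(k_{ij})$ is smooth tame in the data. By Lemma \ref{lemOp}, the operator $N(k)$ maps $H^{-\kappa}_{even}\oplus H^{1-\kappa}_{odd}$ to $\mathcal Y$, with norm at most $C\|k\|_{C^m}$. It is linear in $k$. It is also equivariant, if we let rotations act on the indices $i,j$ through their action on the span of the $B_i$ by conjugation. For the round data it equals $T_0T_0^*$, which is invertible by \eqref{eqT0}. By Lemma \ref{lemtame}, $T^*N(k)^{-1}$ is a smooth tame family of right inverses of $T$.

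\medskip
\noindent\emph{Injectivity.} Choose a finite partition of unity $\{\zeta_l\}$, with $\zeta_l$ supported in the ball of radius $\pi/8$ about a point $e_l$. Choose $\zeta_l'$ equal to $1$ on the hemisphere centered at $e_l$ and supported in the concentric ball of radius $5\pi/8$.

The support of $\zeta_lf$ is disjoint from its antipodal image, and $\mathcal F^2(\zeta_lf)$ is even. Hence
\[
\|\zeta_lf\|_0=\sqrt2\,\|\pi_+(\zeta_lf)\|_0\leq C\|\mathcal F^2(\zeta_lf)\|_{n-1}\leq C'\|\zeta_l'\mathcal F^2(\zeta_lf)\|_{n-1}.
\]
By Lemmas \ref{lemcalculus} $iii)$ and \ref{lemOp}, the operator $\zeta_l'R_1^*R_1\zeta_l:L^2\to H^{n-1}$ tends in norm to $\zeta_l'\mathcal F^2\zeta_l$ as $\Phi\to0$. Sum over $l$, absorb the error, and use \eqref{eqRstar}. This gives
\begin{equation}\label{eqlower}
\|f\|_0\leq C\sum_l\|R_1(\zeta_lf)\|_\kappa,
\end{equation}
with $C$ uniform for $\Phi$ near zero.

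It remains to control the right-hand side by $Tf$. Consider the fixed bounded operators $S_l=\mathcal F\zeta_lT_0^{-1}:\mathcal Y\to H^\kappa$, and set
\[
Z_l=R_1\zeta_l-S_lT:L^2\to H^\kappa.
\]
For the round data, $Z_l=0$. In general, \eqref{eqTsum} shows that $Z_l$ is a finite sum of terms $BR_\mu$, where $B$ is a fixed bounded operator on $H^\kappa$ and $\mu$ is continuous in the data. By Lemmas \ref{lemcalculus} $ii)$ and \ref{lemOp}, $Z_lZ_l^*:H^{-\kappa}\to H^\kappa$ is continuous in norm. Therefore $\|Z_l\|^2=\|Z_lZ_l^*\|$ tends to zero as the data approach the round data.

If $Tf=0$, then $R_1(\zeta_lf)=Z_lf$. For data close enough to the round data, \eqref{eqlower} then yields $\|f\|_0\leq\frac12\|f\|_0$, so $f=0$.
\end{proof}

\subsection{The Nash--Moser chart}

Define
\[
\Psi(G,\psi)=T_0^{-1}(a-\omega+b).
\]
This map is smooth tame and equivariant, and it vanishes at the base point.

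\begin{thm}\label{thmchart}
There are invariant open neighborhoods $\mathcal W$ of $(G_0,0)$, $\mathcal G$ of $G_0$, and $\mathcal V$ of $0\in C^\infty(\Sp^n)$ such that
\[
(G,\psi)\longmapsto(G,\Psi(G,\psi))
\]
is a smooth tame diffeomorphism from $\mathcal W$ onto $\mathcal G\times\mathcal V$. Moreover, $D_\psi\Psi(G_0,0)=Id$.

For $(G,\psi)\in\mathcal W$, the metric $g_{G,\psi}$ has a small Zoll family if and only if $\pi_+\Psi(G,\psi)$ is constant. This constant is zero if and only if the family has area $\omega$.
\end{thm}

\begin{proof}
By Lemma \ref{lemderivative}, $D_\psi\Psi=T_0^{-1}T$, where the data of $T$ are smooth tame in $(G,\psi)$ and round at the base point. By Proposition \ref{propT}, the triangular derivative of $(G,\psi)\mapsto(G,\Psi)$ has a smooth tame family of inverses. The Nash--Moser theorem makes this map a diffeomorphism on an invariant neighborhood of the base point. Choose an invariant product $\mathcal G\times\mathcal V$ in the image, and let $\mathcal W$ be its preimage in that neighborhood.

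The operator $T_0$ preserves parity and the line of constants. Thus $\pi_+\Psi=T_0^{-1}(a-\omega)$ is constant exactly when $a$ is, and it vanishes exactly when $a\equiv\omega$. Proposition \ref{propcriterion} $iii)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\beta=1$ and $G=G_0$ in Theorem \ref{thmchart}. Uniqueness and the assertion for $n\leq3$ are items $iii)$ and $iv)$ of Proposition \ref{propcriterion}.
\end{proof}

\section{Symmetry and applications}\label{secsymmetry}

\subsection{Isometries}

We first determine which groups are stabilizers of odd functions.

\begin{lem}\label{lemgroups}
A closed subgroup $H\subset O(n+1)$ is the stabilizer of a non-zero element of $C^\infty_{odd,0}(\Sp^n)$ if and only if $-Id\notin H$ and $H$ contains every orthogonal map that preserves each $H$-orbit in $\Sp^n$.
\end{lem}

\begin{proof}
The conditions are clearly necessary. Assume that they hold. Then $-Id$ moves some orbit. Invariant polynomials separate orbits, so there is an odd $H$-invariant polynomial $p$ that is not zero on $\Sp^n$.

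Suppose that $A\in O(n+1)$ fixes all odd invariant polynomials. For each even invariant polynomial $q$, it fixes $p$ and $pq$, and hence $q$. So $A$ preserves every orbit, and $A\in H$. Thus $H$ is the intersection of the stabilizers of the $H$-invariant spherical harmonics of odd degree. Descending chains of compact Lie groups terminate, so finitely many non-zero harmonics $Y_1,\dots,Y_m$ suffice.

Let $Y\neq0$ be a real homogeneous harmonic polynomial. For odd $N$, let $Y^{[N]}$ be the harmonic component of $Y^N$ of degree $N\deg Y$. We claim that $Y^{[N]}$ and $Y$ have the same stabilizer. One inclusion is clear. For the other, note that $Y^{[N]}=Y^N$ on the cone $\{\sum z_i^2=0\}\subset\C^{n+1}$. This cone is irreducible because $n\geq2$, and a harmonic polynomial that vanishes on it is zero. If $A$ fixes $Y^{[N]}$, then
\[
\prod_{\lambda^N=1}(Y\circ A-\lambda Y)=0
\]
on the cone. So $Y\circ A=\lambda Y$ for one such $\lambda$. Since $\lambda$ is real and $N$ is odd, $\lambda=1$.

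Choose odd $N_i\geq3$ so that the degrees $N_i\deg Y_i$ are distinct. Then $\sum_iY_i^{[N_i]}$ lies in $C^\infty_{odd,0}(\Sp^n)$ and has stabilizer $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For $c\in\R^{n+1}$ and $\psi$ near zero, define $\psi^c$ by $M_{\psi^c}=M_\psi+c$. Let $\Theta(c,\psi)\in\R^{n+1}$ represent the $L^2$-projection of $\Psi(\psi^c)$ onto the linear functions. At $\psi=0$ we have $\psi^c=\inner cx+O(|c|^2)$, so $D_c\Theta(0,0)=Id$. By continuity, there are $r>0$ and an invariant neighborhood $\mathcal U'$ of zero such that
\[
\|D_c\Theta(c,\psi)-Id\|\leq\tfrac12,\qquad|\Theta(0,\psi)|\leq r/4
\]
for $|c|\leq r$ and $\psi\in\mathcal U'$. By the contraction principle, $\Theta(\cdot,\psi)$ has exactly one zero $c(\psi)$ in this ball, and $|c(\psi)|\leq2|\Theta(0,\psi)|$.

Shrink $\mathcal U'$ so that each $M_\psi$ has positive definite second fundamental form and $|e^\psi-1|<r/2$. Let $\mathcal O=\Psi(\mathcal U')\cap C^\infty_{odd,0}(\Sp^n)$.

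$i)$ The area of the family is close to $\omega$, so after a dilation close to the identity it equals $\omega$. Now translate by $c(\psi)$. The new radial function is still close to zero. Its image under $\Psi$ is odd by Theorem \ref{thmA}, and it has no linear part. Hence this image lies in $\mathcal O$.

$ii)$ Let $\psi=\Psi^{-1}(f)$ and $\psi'=\Psi^{-1}(f')$. An isometry between closed hypersurfaces with positive definite second fundamental forms extends to a rigid motion. This is due to Cohn-Vossen for $n=2$ and to Beez and Killing for $n\geq3$; see \cite[Chapter 12]{Spi}. So an isometry $M(f)\to M(f')$ has the form $x\mapsto Ax+c$. The bounds on $e^\psi$ and $e^{\psi'}$ give $|c|<r$, and $\psi'=(\psi\circ A^{-1})^c$.

Both $0$ and $c$ are then zeros of $\Theta(\cdot,\psi\circ A^{-1})$. Therefore $c=0$, and $f'\circ A=f$ by equivariance. The converse follows from the equivariance of $\Psi^{-1}$.

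$iii)$ By $ii)$, the isometry group of $M(f)$ is the stabilizer of $f$. Apply Lemma \ref{lemgroups}, and scale the function it provides into $\mathcal O$.
\end{proof}

\subsection{Other ambient spaces}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $h_{ij}$ be the coefficients of the metric in normal coordinates at the point. Let $G_r$ be the pull-back of $h_{ij}(r\xi)\,d\xi^id\xi^j$ under $\xi=e^sx$. This family is smooth in $r$ near $0$, and at $r=0$ it is $G_0$ with $\beta=1$. Theorem \ref{thmchart} gives a smooth path $\psi_r$ with $\Psi(G_r,\psi_r)=0$ and $\psi_0=0$.

For small $r>0$, the sphere $\{re^{\psi_r(x)}x\}$ has induced metric $r^2g_{G_r,\psi_r}$, so it has a Zoll family of minimal spheres. Since $\partial_r(re^{\psi_r})>0$ for small $r$, these spheres foliate a punctured neighborhood of the point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Take $\beta=0$.

$i)$ A metric near $can$ can be written uniquely as $e^{2\psi}\gamma_h$. Here $\gamma_h=can(e^h\cdot,\cdot)$, and $h$ is a traceless symmetric endomorphism field. The pair $(h,\psi)$ is a smooth tame chart. By Theorem \ref{thmchart}, so is $(h,\Psi(e^{2s}\gamma_h,\psi))$. In the second chart, the set in question is given by the linear condition $\pi_+\Psi\in\R$.

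$ii)$ Lift $\gamma$ to $\Sp^n$ and put $G=e^{2s}\gamma$. Choose $\mathcal N$ so that $(G,\psi)\in\mathcal W$ for all $\psi\in\mathcal N$ and all $\gamma$ near $can$. The solution $\psi$ of $\Psi(G,\psi)=0$ is even, by equivariance under $-Id$. It lies in $\mathcal N$ once $\gamma$ is close enough to $can$. Equivariance also gives $-\Sigma_v(\Phi)=\Sigma_{-v}(\Phi)=\Sigma_v(\Phi)$. So the Zoll family descends to a Zoll family of area $\omega/2$ in $\RP^n$.

Conversely, suppose that $\psi\in\mathcal N$ and that $e^{2\psi}\gamma$ has such a family. The preimages of its members have area $\omega$, and every tangent hyperplane of $\Sp^n$ is tangent to one of them. By Proposition \ref{propcriterion}, $a\equiv\omega$, so $\Psi(G,\psi)$ is odd. It is also even, by equivariance. Hence it is zero.
\end{proof}

\section{Real-analytic spheres of revolution}\label{secanalytic}

The map $\Psi$ evaluates $\psi$ along unknown hypersurfaces, which is an obstacle to working with holomorphic functions on a fixed domain. With rotational symmetry we can avoid this. We let the height coordinate on the sphere be part of the unknown, and choose it so that the heights along each minimal sphere fill a symmetric interval $[-c,c]$.

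Let $\mathcal E$ be the space of real power series $P=\sum_{l\geq1}P_lz^l$ for which all the norms
\[
[P]_j=\sum_l|P_l|\,2^l(1+l)^j
\]
are finite. It is a tame space \cite[Part II, Lemma 1.3.5]{Ham}. Its elements are holomorphic in the disc $|z|<2$, smooth up to the boundary, and zero at the origin.

In this section, points of $\Sp^n$ are written $(x'',y,z)\in\R^{n-1}\times\R\times\R$. For $(P,q)$ near zero in $\mathcal E^2$, consider the analytic metric
\begin{equation}\label{eqmetric}
g=e^{2p(z)}\big(can+q(z)\,dz^2\big),\qquad p(0)=0,\quad p_z=zP.
\end{equation}
Put $m=\sqrt{1+(1-z^2)q}$.

\subsection{Minimal caps}

The area of a hypersurface $\{y=y(z)\}$ is a constant multiple of $\int\ell\,dz$, where
\[
\ell=e^{(n-1)p}r^{n-3}\sqrt D,\qquad r^2=1-y^2-z^2,\qquad D=1+y_z^2-(y-zy_z)^2+qr^2.
\]
Set $B=(1-z^2)y_z+zy$ and $K=(1+q)y-zy_z$. We check in the Appendix that
\begin{multline}\label{eqEL}
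\frac{d}{dz}\ell_{y_z}-\ell_y=e^{(n-1)p}r^{n-3}D^{-3/2}\\
\cdot\Big\{r^2\big(m^2y_{zz}-qK-\tfrac12q_zB\big)+(n-1)D(K+p_zB)\Big\}.
\end{multline}

For $0<|c|<1$, put $\sigma=\sqrt{1-c^2}$. We look for a minimal \emph{cap} with tip at $(0,\sigma,c)$ and boundary on $\{z=0\}$. Substitute $z=cw$ and $y=\sigma Y(w)$, with $0\leq w\leq1$, and let a prime denote $d/dw$. The problem becomes
\begin{equation}\label{eqODE}
r^2\big(m^2Y''-c^2q\hat K-\tfrac c2q_z\hat B\big)+(n-1)\hat D(\hat K+wP\hat B)=0,\qquad Y(1)=1.
\end{equation}
Here $P$, $q$, $q_z$ and $m$ are evaluated at $cw$, and
\begin{gather*}
r^2=c^2(1-w^2)+\sigma^2(1-Y^2),\qquad\hat K=(1+q)Y-wY',\\
\hat B=(1-c^2w^2)Y'+c^2wY,\qquad
\hat D=c^2+\sigma^2Y'^2-c^2\sigma^2(Y-wY')^2+c^2qr^2.
\end{gather*}
Only $\sigma^2=1-c^2$ appears, so \eqref{eqODE} makes sense for all complex $c$. For $P=q=0$ it is solved by $Y=w$, with $r^2=1-w^2$, $\hat K=0$ and $\hat B=\hat D=1$.

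Let $\mathcal X$ be the Banach space of complex functions $u\in C^1[0,1]\cap C^2[0,1)$ such that $u(1)=0$ and $(1-w)u''$ extends continuously to $[0,1]$.

\begin{lem}\label{lemcaps}
For $(P,q)$ near zero and $|c|\leq2$, problem \eqref{eqODE} has a unique solution $Y(\cdot,c)$ with $Y-w$ near zero in $\mathcal X$. It is holomorphic in $c$, smooth up to $|c|=2$, and smooth tame in $(P,q)$.
\end{lem}

\begin{proof}
Write $Y=w+u$. The map $u\mapsto u/(1-w)$ is bounded from $\mathcal X$ to $C^0=C^0[0,1]$. So both $r^2/(1-w)$ and the left side of \eqref{eqODE} are continuous polynomial maps of
\[
\big(u,c,P(c\,\cdot),q(c\,\cdot),q_z(c\,\cdot)\big)\in\mathcal X\times\C\times(C^0)^3,
\]
with values in $C^0$. At the round solution, and for every $c$, the derivative of the left side in $u$ is
\[
u\mapsto(1-w^2)u''-(n-1)wu'+(n-1)u.
\]
This is an isomorphism $\mathcal X\to C^0$. Indeed, it sends $u$ to $h$ exactly when $u$ solves the Volterra equation
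\[
u'(w)=-(1-w^2)^{-\kappa}\int_w^1(1-\tau^2)^{\kappa-1}\big(h-(n-1)u\big)\,d\tau,\qquad u(1)=0.
\]
The implicit function theorem gives $u$ as a holomorphic function of $c$ and of the three coefficients, for $|c|<3$ and coefficients near zero.

Now consider Banach-valued maps that are continuous on the disc $|c|\leq2$ and holomorphic inside. On these, composition with the function just found is analytic and commutes with rotations of the disc. Lemma \ref{lemtame}, for the circle group, gives the remaining claims.
\end{proof}

By uniqueness, $Y$ is real for real $c$, and $Y(w,0)=w$. The position and slope of the caps at $\{z=0\}$ thus define a smooth tame map
\[
\Lambda(P,q)=\big(Y(0,\cdot),\,Y'(0,\cdot)-1\big)\in\mathcal E^2,\qquad\Lambda(0,0)=0.
\]

\begin{prop}\label{propLambda}
The map $\Lambda$ is a smooth tame diffeomorphism between neighborhoods of zero in $\mathcal E^2$.
\end{prop}

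\begin{proof}
We compute $D\Lambda$ at an arbitrary point near zero, on two kinds of variations. It is enough to derive each identity for $0<c<1$, since both sides are holomorphic in $c$.

Differentiating $y=\sigma Y(z/c,c)$ at fixed $z$ gives
\begin{equation}\label{eqU}
\partial_cy=-\frac{U}{c\sigma},\qquad U=c^2Y+\sigma^2wY'-c\sigma^2\partial_cY.
\end{equation}
So $U$ solves the homogeneous linearized equation, and $U$ and $(1-w)U'$ are bounded. Write $U_0=U(0,\cdot)$ and $U_1=U'(0,\cdot)$. In the round case $U=w$, so in general $U_1$ is close to $1$.

\medskip
\noindent\emph{Conformal variations.} Let $u=\dot Y$ be the variation produced by $(\dot P,0)$. The linearization of an Euler--Lagrange expression has Sturm--Liouville form. From \eqref{eqEL} we obtain, for some potential $V$,
\[
(\Omega u')'+Vu=-(n-1)e^{(n-1)p}r^{n-3}\hat D^{-1/2}\hat B\,w\dot P(cw),
\]
where $\Omega=e^{(n-1)p}r^{n-1}m^2\hat D^{-3/2}$. Multiply by $U$ and integrate by parts. There is no boundary term at $w=1$, because $\Omega$ vanishes there and $Uu'-U'u$ is bounded. Hence
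\begin{equation}\label{eqAbel}
\Omega(0)\big(U_0u'(0)-U_1u(0)\big)=\mathcal I\dot P(c):=\int_0^1k(w,c)(1-w^2)^{\kappa-1}\dot P(cw)\,dw,
\end{equation}
where
\[
k=(n-1)e^{(n-1)p}\Big(\frac{r^2}{1-w^2}\Big)^{\kappa-1}\hat D^{-1/2}\hat B\,wU.
\]
The function $k=\sum_ik_i(w)c^i$ is holomorphic in $c$ with values in $C^0$, and it is smooth tame in $(P,q)$. In the round case it equals $(n-1)w^2$.

The integral $\int_0^1w^l(1-w^2)^{\kappa-1}dw$ is comparable to $(1+l)^{-\kappa}$. Therefore
\[
[\mathcal I\dot P]_\kappa\leq C\Big(\sum_i\|k_i\|_{C^0}2^i(1+i)^\kappa\Big)[\dot P]_0.
\]
The round operator $\mathcal I_0$ is diagonal on monomials, with entries comparable to $(1+l)^{-\kappa}$. So it is an isomorphism between the completions for $[\,\cdot\,]_0$ and $[\,\cdot\,]_\kappa$. After complexification, $k\mapsto\mathcal I$ is equivariant under rotations of the disc. By Lemma \ref{lemtame}, $\mathcal I:\mathcal E\to\mathcal E$ has a smooth tame family of inverses.

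\medskip
\noindent\emph{Changes of coordinate.} Write $(x'',y)=\sqrt{1-z^2}\,\vartheta$ with $\vartheta\in\Sp^{n-1}$. Then
\[
g=e^{2p}(1-z^2)\Big(\frac{m^2dz^2}{(1-z^2)^2}+d\vartheta^2\Big).
\]
For $h\in\mathcal E$, consider the field $z(1-z^2)h(z)\partial_z=zh\nabla z$, which is smooth on $\Sp^n$. The Lie derivative of $g$ along it is the variation
\begin{equation}\label{eqgauge}
\dot p=z^2h\big((1-z^2)P-1\big),\qquad\dot q=2m(zmh)_z.
\end{equation}
Note that $(\dot p_z/z,\dot q)\in\mathcal E^2$. The flow $\phi_\tau$ of the field fixes $\vartheta$ and satisfies $\phi_\tau(z)=z+O(z^2)$. It takes the cap of $\phi_\tau^*g$ with tip at height $c$ to the cap of $g$ with tip at height $\phi_\tau(c)$. These two caps have the same values of $y$ and $y_z$ at $z=0$. So the variation of these values is $c\sigma^2h(c)$ times their derivative in $c$. By \eqref{eqU}, $D\Lambda$ sends \eqref{eqgauge} to $-h\cdot(U_0,U_1)$.

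\medskip
\noindent\emph{Inversion.} The map $h\mapsto\dot q$ in \eqref{eqgauge} is a bijection of $\mathcal E$, with inverse $h=(zm)^{-1}\int_0^z\dot q/(2m)$. So every variation is uniquely the sum of a conformal variation $(\dot P,0)$ and a variation \eqref{eqgauge}. The image of this sum under $D\Lambda$ is $(\lambda_0,\lambda_1)$ if and only if
\begin{equation}\label{eqinverse}
\mathcal I\dot P=\Omega(0)(U_0\lambda_1-U_1\lambda_0),\qquad h=\big(u'(0)-\lambda_1\big)/U_1.
\end{equation}
These formulas give a smooth tame family of inverses of $D\Lambda$, and the Nash--Moser theorem applies.
\end{proof}

\subsection{Closing the caps}

\begin{proof}[Proof of Theorem \ref{thmE}]
Let $\tilde f=f-f_z(0)z$. Then $\tilde f_z/z$ is an odd element of $\mathcal E$, and so is $\lambda=-\mathcal I_0(\tilde f_z/z)$. Let $g_t$ be the metric \eqref{eqmetric} associated with $\Lambda^{-1}(t\lambda,0)$. In the round case $\Omega(0)=1$ and $(U_0,U_1)=(0,1)$. So \eqref{eqinverse} shows that $\dot g_0$ is $2\tilde f\,can$ plus a Lie derivative of $can$.

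For $g_t$, the function $Y(0,\cdot)$ is odd and $Y'(0,\cdot)=1$. Fix $0<c<1$, and consider the two minimal caps
\[
y=\sigma Y(z/c,c)\quad(0\leq z\leq c),\qquad y=-\sigma Y(-z/c,-c)\quad(-c\leq z\leq0).
\]
They have the same value and slope at $z=0$. Hence they fit together into a closed embedded hypersurface $\Sigma^c$, which is smooth and minimal away from the tips.

At a tip, $r^2=|x''|^2$ is a $C^1$ function of $z$ with non-zero derivative. So $\Sigma^c$ is a $C^1$ graph over the variables $x''$ there. The flux in the minimal hypersurface equation is then continuous, so the equation holds weakly across the tip. By elliptic regularity, $\Sigma^c$ is smooth. The area of each cap is a fixed multiple of $\int_0^1e^{(n-1)p}r^{n-3}\hat D^{1/2}dw$. Thus the area of $\Sigma^c$ tends to $\omega$ as $t\to0$, uniformly in $c$.

Write $x'=(x'',y)$. Using $\inner{x'}{dx'}=-z\,dz$, one checks that
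\[
(x',z)\longmapsto\Big(e^{p(z)}x',\ \int_0^ze^p\sqrt{1+q+2\tau p_z-(1-\tau^2)p_z^2}\;d\tau\Big)
\]
is an analytic isometric embedding of $g_t$, close to the standard one. Its image is $M_{\psi_t}$, where $\psi_t$ is analytic, $O(n)$-invariant and smooth in $t$, with $\psi_0=0$.

By Proposition \ref{propcriterion}, for small $t$ each $\Sigma^c$ corresponds to some $\Sigma_{v(c)}(\Phi)$, and $v(c)$ is a critical point of $a$. The map $[v]\mapsto\Sigma_v(\Phi)$ is a topological embedding for the Hausdorff distance, so $[v(c)]$ is continuous in $c$. We now identify its limits at the two ends.

A limit point as $c\to0$ corresponds to the hypersurface $\{z=0\}$. It is therefore fixed by $O(n)$, and equals $[e_{n+1}]$. A limit point as $c\to1$ corresponds to $\{y=0\}$. It is close to $[e_n]$ and fixed by the reflection in $y$, so it equals $[e_n]$. Consequently, every $O(n)$-orbit in $\RP^n$ contains a critical point of the invariant function $a$. So $a$ is constant, and $M_{\psi_t}$ has a Zoll family.

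Finally, $g_t$ and the metric of $M_{\psi_t}$ differ by a smooth path of diffeomorphisms. Hence $2(\dot\psi_0-\tilde f)can$ is a Lie derivative of $can$. Conformal vector fields of $\Sp^n$ have linear divergence, so the invariant function $\dot\psi_0-f$ is a multiple of $z$. A translation along the axis, proportional to $t$, removes this multiple and preserves all the other properties.
\end{proof}

\section*{Appendix: the equation of the caps}

We verify \eqref{eqEL}. Put $S=z+yy_z$, so that $\frac d{dz}r^2=-2S$. Expanding the definitions gives
\begin{gather*}
\frac{\partial D}{\partial y_z}=2B,\qquad\frac{\partial D}{\partial y}=-2K,\qquad yD-SB=r^2K,\qquad(1-z^2)D-B^2=m^2r^2,\\
\frac{dB}{dz}=(1-z^2)y_{zz}+K-qy,\qquad\frac12\frac{dD}{dz}=By_{zz}-qS+\frac12q_zr^2.
\end{gather*}
By the first two identities,
\[
\ell_{y_z}=e^{(n-1)p}r^{n-3}D^{-1/2}B,\qquad
\ell_y=-e^{(n-1)p}r^{n-3}D^{-1/2}\Big((n-3)\frac{yD}{r^2}+K\Big).
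\]
So the left side of \eqref{eqEL} is $e^{(n-1)p}r^{n-3}D^{-3/2}$ times
\[
(n-1)p_zBD+(n-3)D\,\frac{yD-SB}{r^2}+KD+D\frac{dB}{dz}-\frac B2\frac{dD}{dz}.
\]
By the remaining identities, the second term is $(n-3)KD$, and the last two terms add up to $KD+r^2(m^2y_{zz}-qK-\frac12q_zB)$. This proves \eqref{eqEL}.

\end{document}
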